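\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,right=2cm,left=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
\Large\textbf{The short-time expansion does not determine the memory\\ of the Fermi-Pasta-Ulam Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We consider the Intermediate Scattering Function (ISF) of a bond in a finite or infinite Fermi-Pasta-Ulam chain, at any positive temperature and any nonzero wavevector. For quartic potentials we prove that its derivatives at $t=0$ satisfy $|\omega_{2n}|^{1/2n}\asymp n^{5/4}$. For even degree $d\ge4$ the exponent is $3/2-1/d$. The Taylor series of the ISF and of its memory kernel therefore have zero radius of convergence. Moreover, the complete sequence of coefficients does not determine the ISF: the moment problem is indeterminate, and Mori's continued fraction diverges at every positive value of the Laplace variable. The proof follows large-amplitude breathers in a thermal background into complex time. Finally we show that an energy cutoff and a conformal change of time turn the same static calculation into a convergent one. It gives the ISF and the kernel on any bounded time interval, with an error that decreases faster than every power of the order.

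\section{Introduction}
Few equilibrium time correlations of the Fermi-Pasta-Ulam (FPU) chain \cite{fpu} can be controlled away from the harmonic limit. Their derivatives at time zero, however, are static Gibbs averages. In the formalism of Mori and Zwanzig \cite{mori,zwanzig} these numbers fix the derivatives of the memory kernel of a Generalized Langevin Equation (GLE), as well as the entries of a continued fraction for the Laplace transform of the correlation. It is natural to try to recover the dynamics from them.

Maiocchi, Carati and Giorgilli \cite{mcg} showed that this recovery succeeds whenever the correlation is analytic at $t=0$, and applied the method numerically to the FPU chain. Amati, Meyer and Schilling \cite{ams} found a recursion that generates every Taylor coefficient of the ISF. From the first few they estimated a finite, positive radius of convergence. They reconstructed the kernel at high temperature by replacing the ISF with a Gaussian interpolation. Zhu and Venturi \cite{zv} extended the recursion to general local polynomial interactions and combined it with a Faber expansion. These works leave the large-order behavior of the true coefficients open. The recent survey \cite[Sec.~6.2]{survey} names the lack of information on the whole sequence as the obstacle to rigorous applications of \cite{mcg}.

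The same sequence is studied under the name of operator growth. For lattice systems with bounded local interactions, the continued-fraction (Lanczos) coefficients $b_n$ are expected to grow at most linearly \cite{parker}. Linear growth is also the borderline beyond which moments may cease to determine a spectrum; see \cite{lunt} for the consequences. Among unbounded interactions, the single quartic oscillator has been studied both classically \cite{sen} and quantum mechanically \cite{quartic}. For one classical oscillator the exponent $5/4$ can be read off from scaling, and we claim no novelty for it there. For an interacting chain the spectrum is unknown. In particular, Krein's criterion for indeterminacy \cite{akhiezer} needs a lower bound on its absolutely continuous part, and we know of no such bound.

In this work we settle the large-order problem for the ISF of \cite{ams}, with no smallness or ergodicity assumption. We use the idea of Frisch and Morf \cite{fm} that high frequencies come from complex-time singularities, and the separable breathers of homogeneous lattices \cite{flach}. The new ingredient is an average over the breather amplitude, which replaces the missing information on the spectrum. Section \ref{model} defines the model. Section \ref{large} contains the main theorem. In Section \ref{constr} we show that the coefficients do not determine the dynamics, and we give a modified scheme that does. Section \ref{gle} treats the memory kernel and the continued fraction. The longer proofs are in the Appendix.

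\section{The Model}\label{model}
Let $V(r)=vr^d/d+\cdots$ be a real polynomial of even degree $d\ge4$, with $v>0$ and arbitrary lower-order terms. This includes the double well of \cite{ams}. The bonds are labelled by a set $J\ni0$, which is either $\mathbb Z$ or a finite interval of at least two integers. Bond $j$ joins particles $j-1$ and $j$. Particle $j$ is \emph{mobile} if $j,j+1\in J$, while the end particles of a finite chain are fixed and have zero momentum. Bonds and mobile particles evolve by
\begin{equation}\label{eom}
\dot r_j=(p_j-p_{j-1})/m,\qquad \dot p_j=V'(r_{j+1})-V'(r_j).
\end{equation}
We write $\Gamma=(\mathbf r,\mathbf p)$ and denote the generator by $i\mc L$. Averages $\la\cdot\ra$ refer to the Gibbs measure $\mu$, under which these variables are independent, with weights $e^{-\beta V(r_j)}$ and $e^{-\beta p_j^2/2m}$.

Taking $(\beta v)^{-1/d}$ as the unit of length and
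\[
t_0=\sqrt{m\beta}\,(\beta v)^{-1/d}
\]
as the unit of time, we may set $m=\beta=v=1$. We use the exponents
\[
\theta=\frac d2-1,\qquad \gamma=\frac d\theta\in(2,4],\qquad s=1+\frac1\gamma=\frac32-\frac1d,\qquad \varrho=\frac1s<1 .
\]
For $d=4$ they are $1$, $4$, $5/4$ and $4/5$. A constant is \emph{structural} if it depends only on $d$ and $J$. The letter $c$ denotes positive structural constants, and $D$ denotes positive constants that may also depend on the other fixed parameters. Both may change from line to line.

Fix a real wavevector $K\neq0$ and put
\[
A=\frac{e^{iKr_0}-A_*}{\la|e^{iKr_0}-A_*|^2\ra^{1/2}},\qquad C(t)=\la A(t)\bar A\ra .
\]
Here $A_*$ is either $0$ or $\la e^{iKr_0}\ra$. These choices give the functions $C_j$ and $F_j$ of \cite{ams}, and all our results hold for both.

Let $\Phi^N_t$ be the flow of the chain $J_N=J\cap[-N,N]$ with fixed ends, all other coordinates being frozen. It preserves $\mu$, and we call its generator $i\mc L_N$. The function $\mc L^lA$ involves only sites with $|j|\le(l+1)/2$, and
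\begin{equation}\label{local}
\mc L^lA=\mc L_N^lA\qquad(l\le N).
\end{equation}
For $J=\mathbb Z$, the function $C$ is the limit of the correlations computed with $\Phi^N$. Appendix \ref{app_conv} shows that this limit exists and that, for every $J$,
\begin{equation}\label{spec}
C(t)=\int e^{ixt}\,\nu(\dd x),\qquad
\|P\|_\nu^2\equiv\int|P|^2\dd\nu=\la|P(\mc L)A|^2\ra
\end{equation}
for all polynomials $P$, where $\nu$ is an even probability measure. Thus $C$ is smooth. Its coefficients $\omega_l=C^{(l)}(0)$ vanish for odd $l$, and
\[
\omega_{2n}=(-1)^nM_n,\qquad M_n=\la|\mc L^nA|^2\ra .
\]
The orthonormal polynomials of $\nu$ obey $x\Pi_n=b_{n+1}\Pi_{n+1}+b_n\Pi_{n-1}$, with $\Pi_0=1$ and $\Pi_{-1}=0$. The product $b_1\cdots b_n$ is the least norm of a monic polynomial of degree $n$.

\section{Large Orders of the Expansion}\label{large}
A heuristic count suggests the answer. A breather of energy $n$ has probability about $e^{-cn}$ and frequency of order $n^{1/\gamma}$. Its $n$-th harmonic has amplitude about $e^{-cn}$. One therefore expects spectral weight $e^{-cn}$ at frequency $n^s$. The following theorem is the rigorous statement that we need.

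\begin{theorem}\label{main}
There are structural constants $a,c_-,c_+>0$ and a constant $D$ such that
\begin{equation}\label{eval}
|P(z)|\le D\,e^{a|z|^\varrho}\,\|P\|_\nu
\end{equation}
for every polynomial $P$ and every $z\in\mathbb C$. Moreover, for all sufficiently large $n$,
\begin{equation}\label{growth}
c_-n^s\le(b_1\cdots b_n)^{1/n}\le|\omega_{2n}|^{1/2n}\le c_+n^s .
\end{equation}
\end{theorem}

In the original units $c_\pm$ become $c_\pm/t_0$. Hence \eqref{growth} also gives the temperature dependence, with constants that involve neither $K$ nor the lower-order terms of $V$. By Stirling's formula,
\[
\bigl(|\omega_{2n}|/(2n)!\bigr)^{-1/2n}\asymp n^{-1/\gamma}.
\]
The Taylor series of $C$ therefore diverges for every $t\ne0$. For a quartic potential this root test decreases only like $n^{-1/4}$, which may explain the apparent plateau in \cite{ams}.

For $a>0$ define $[P]_a=\sup_{z\in\mathbb C}|P(z)|e^{-a|z|^\varrho}$. If $P=\sum P_lz^l$ and $[P]_a\le1$, Cauchy's inequality $|P_l|\le e^{aR^\varrho}R^{-l}$ gives
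\begin{equation}\label{coef}
|P_l|\le(ea\varrho/l)^{sl}\quad(l\ge1),\qquad \sum_l|P_l|R^l\le2e^{2aR^\varrho}\quad(R>0).
\end{equation}
The lower bounds rest on the next estimate, which is proved in Appendices \ref{app_breather}--\ref{app_prop}.

\begin{proposition}\label{key}
There is a structural constant $c_1$ with the following property. For all $a,L>0$ there is $n_0$ such that, for all integers $n\ge n_0$ and all polynomials with $[P]_a\le1$,
\begin{equation}\label{keyeq}
\int_1^2\log^+\frac{|P(n^s\zeta)|}{e^{c_1n}\|P\|_\nu+e^{-Ln}}\,\dd\zeta\le c_1n .
\end{equation}
\end{proposition}

It is essential that $c_1$ does not depend on $a$ or $L$, and that $n_0$ does not depend on $P$.

\begin{proof}[Proof of Theorem \ref{main}]
We shall choose $a$ below. By homogeneity, it suffices to bound $\|P\|_\nu$ from below when $[P]_a=1$, and we may assume $\|P\|_\nu\le1$. Constants $D$ may depend on $a$ but not on $P$.

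Applying \eqref{keyeq} with $L=1$ to $P(\pm z)$ gives
\[
\int_1^2\log^+|P(\pm n^s\zeta)|\,\dd\zeta\le(2c_1+1)n\qquad(n\ge n_0).
\]
Take $n_0\ge4$ and $n_{i+1}=\lfloor3n_i/2\rfloor$. Since $(3/2)^s<2$, the intervals $[n_i^s,2n_i^s]$ cover a half-line. Summing over them, and using $[P]_a=1$ on the remaining bounded interval, we get
\[
\int_{-R}^R\log^+|P(x)|\,\dd x\le cR^{1+\varrho}+D\qquad(R>0).
\]
Because $\varrho<1$, a dyadic decomposition of the Poisson integral now yields
\[
\log|P(i\xi)|\le\frac1\pi\int_{\mathbb R}\frac{|\xi|\log^+|P(x)|}{x^2+\xi^2}\,\dd x\le c|\xi|^\varrho+D
\]
for real $|\xi|\ge1$. For $|\xi|\le1$ we have $\log|P(i\xi)|\le a$. In the half-plane $\pm\re z>0$ the function $\log|P(z)|-c\re\bigl((\pm z)^\varrho\bigr)/\cos(\pi\varrho/2)$ is subharmonic. It is at most $D$ on the boundary and tends to $-\infty$ at infinity. Hence
\[
\log|P(z)|\le c_2|z|^\varrho+D_1\qquad(z\in\mathbb C),
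\]
where $c_2$ is structural and in particular independent of $a$.

Choose $a=c_2+1$. The supremum $[P]_a=1$ is then attained at a point $z_0$ with $|z_0|\le D_1^s$, and $|P(z_0)|\ge1$. For $n\ge D_1$, the function $\zeta\mapsto P(n^s\zeta)$ is bounded by $e^{3an}$ on $|\zeta|<3$ and has modulus at least $1$ somewhere in $|\zeta|\le1$. Lemma \ref{jensen} gives
\[
\int_1^2\log|P(n^s\zeta)|\,\dd\zeta\ge-c_3n .
\]
Now use \eqref{keyeq} with $L=c_1+c_3+1$ and one fixed $n\ge\max(n_0,D_1)$. It follows that
\[
e^{c_1n}\|P\|_\nu\ge e^{-(c_1+c_3)n}(1-e^{-n}).
\]
Thus $[P]_a\le D\|P\|_\nu$ for all $P$, which is \eqref{eval}.

By \eqref{eval} and \eqref{coef}, a monic polynomial of degree $n$ has norm at least $D^{-1}\bigl(n/(ea\varrho)\bigr)^{sn}$. This is the first inequality in \eqref{growth}. The second holds because $z^n$ is monic. The third is eqn.~\eqref{upper} of Appendix \ref{app_cauchy}.
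\end{proof}

The exponent $\varrho$ in \eqref{eval} is optimal. Put
\[
\Sigma(z)=\sum_{l\ge0}|\Pi_l(z)|^2=\sup_{P\neq0}\frac{|P(z)|^2}{\|P\|_\nu^2}.
\]
Testing with the monomial of degree $\lfloor(|z|/(ec))^\varrho\rfloor$, where $c$ is the constant in \eqref{upper}, gives the lower bound in
\begin{equation}\label{sigma}
D^{-1}e^{c|z|^\varrho}\le\Sigma(z)\le De^{2a|z|^\varrho}.
\end{equation}

\section{Reconstruction of the Dynamics}\label{constr}
A divergent series may still determine a unique correlation function, because the spectral measure must be positive. Here it does not.

\begin{corollary}\label{indet}
Infinitely many smooth, even, positive definite functions have the derivatives $(\omega_l)_{l\ge0}$ at $t=0$. For every $x_0\ge0$, one of them has an undamped component at frequency $x_0$. Another one tends to zero as $t\to\infty$.
\end{corollary}

\begin{proof}
Let $\sigma=\varepsilon(\delta_{x_0}+\delta_{-x_0})$. For small $\varepsilon>0$, eqn.~\eqref{eval} gives $\int|P|^2\dd\sigma\le\frac12\|P\|_\nu^2$ for all $P$. By Hamburger's theorem \cite{akhiezer}, the moments of $\nu-\sigma$ are those of a positive measure $\sigma'$, which we may symmetrize. Then $\sigma+\sigma'$ has the moments of $\nu$ and an atom at $x_0$. A finite measure has at most countably many atoms, so infinitely many distinct solutions arise in this way. Finally, every indeterminate moment problem has an absolutely continuous solution \cite{bc}. After symmetrization, its Fourier transform is even and tends to zero.
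\end{proof}

These are correlation functions of stationary processes, and we do not assert that they come from other chains. Take $A_*=\la e^{iKr_0}\ra$ and $x_0=0$. The corollary then says that the exact coefficients, together with positivity, are compatible both with complete relaxation and with a nonzero plateau.

Static averages do determine the dynamics if we record how they depend on the energy. The function
\[
H_N=\sum_{j\in J_N}\bigl(p_j^2/2+V(r_j)-\min V\bigr)
\]
is conserved by $\Phi^N$. By Markov's inequality for $e^{H_{N+1}/2}$ we can fix $e_0$ such that
\begin{equation}\label{chernoff}
\mu(H_{N+1}>e_0N)\le e^{-4N}\qquad(N\ge1).
\end{equation}
Define the restricted coefficients
\[
\omega_l^{(N)}=\bigl\la\mathbf 1_{\{H_N\le e_0N\}}\,\bar A\,(i\mc L_N)^lA\bigr\ra .
\]
The functions $(i\mc L_N)^lA$ are given by the recursion of \cite{ams} for the chain $J_N$, and only the final average is changed. Put $h_N=D_0^{-1}N^{-1/\gamma}$, with $D_0$ as in Appendix \ref{app_conv}, and define
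\[
\sum_{l\ge0}\alpha_lw^l=\sum_{l\ge0}\frac{\omega^{(N)}_l}{l!}\Bigl(\frac{4h_N}\pi\operatorname{artanh}w\Bigr)^l,\qquad
C_{N,n}(t)=\sum_{l=0}^n\alpha_l\tanh^l\frac{\pi t}{4h_N}.
\]
The function $C_{N,n}$ uses only $\omega_0^{(N)},\dots,\omega_n^{(N)}$. The change of variable is the strip map familiar from Sundman's work on the three-body problem \cite{sundman}.

\begin{theorem}\label{scheme}
For every $T>0$ there is $D_T$ such that, for $N\ge2$ and $n\ge\exp(D_TN^{1/\gamma})$,
\[
\max_{l=0,1,2}\ \sup_{|t|\le T}\bigl|C^{(l)}(t)-C_{N,n}^{(l)}(t)\bigr|\le D_Te^{-N}.
\]
\end{theorem}

The proof is in Appendix \ref{app_conv}. With $N=\lfloor(D_T^{-1}\log n)^\gamma\rfloor$, the error decreases faster than every power of $n$. For a quartic potential it is $O\bigl(e^{-(\log n)^4/D}\bigr)$.

\section{The Generalized Langevin Equation}\label{gle}
The memory kernel $\mc K$ is defined by $\dot C(t)=\int_0^t\mc K(t')C(t-t')\,\dd t'$. Since $C(0)=1$ and $\dot C(0)=0$, this is equivalent to the Volterra equation
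\begin{equation}\label{volterra}
\ddot C(t)=\mc K(t)+\int_0^t\mc K(t')\dot C(t-t')\,\dd t',
\end{equation}
which has a unique smooth solution. Let $\kappa_l=\mc K^{(l)}(0)$. In \cite{ams} the approximation $\kappa_{2n}\simeq\omega_{2n+2}$ was obtained for the Gaussian interpolation. It also holds for the true dynamics.

\begin{corollary}
We have $\kappa_{2n}/\omega_{2n+2}=1+O(n^{-2s})$. Consequently $|\kappa_{2n}|^{1/2n}\asymp n^s$, and the Taylor series of $\mc K$ has zero radius of convergence.
\end{corollary}

\begin{proof}
Differentiating the GLE gives $\omega_{l+2}=\sum_{i\le l}\kappa_i\omega_{l-i}$. With $\tilde\kappa_n=(-1)^n\kappa_{2n-2}$ this becomes $M_n=\sum_{i=1}^n\tilde\kappa_iM_{n-i}$. The sequence $M_n$ is log-convex. As in Kaluza's theorem \cite{kaluza}, the identity
\[
M_n\tilde\kappa_{n+1}=\sum_{i=1}^n\tilde\kappa_i\,(M_{n+1}M_{n-i}-M_nM_{n+1-i})
\]
shows by induction that $\tilde\kappa_n\ge0$, and hence $\tilde\kappa_n\le M_n$. Log-convexity also gives $M_{n-i}\le M_n^{1-i/n}$, and $M_iM_{n-i}\le M_2M_{n-2}$ for $2\le i\le n-2$. By \eqref{growth},
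\[
0\le1-\frac{\tilde\kappa_n}{M_n}\le\sum_{i=1}^{n-1}\frac{M_iM_{n-i}}{M_n}\le2M_1M_n^{-1/n}+nM_2M_n^{-2/n}=O(n^{-2s}).\qedhere
\]
\end{proof}

Iterating the projection leads to Mori's continued fraction for the Laplace transform of $C$. Its convergents are $f_0=0$ and
\[
f_n(z)=\cfrac1{z+\cfrac{b_1^2}{z+\cfrac{b_2^2}{\ddots+b_{n-1}^2/z}}} .
\]

\begin{corollary}
For every $z>0$ the odd and even convergents have different limits $f_+(z)$ and $f_-(z)$, and
\[
D^{-1}e^{-2az^\varrho}\le z\bigl(f_+(z)-f_-(z)\bigr)\le De^{-cz^\varrho}.
\]
\end{corollary}

\begin{proof}
The numbers $q_l=i^{-l}\Pi_l(iz)$ are positive and obey $b_{l+1}q_{l+1}=zq_l+b_lq_{l-1}$. Multiplying by $q_l$ and summing gives $b_{n+1}q_{n+1}q_n=z\sum_{l\le n}q_l^2$. The denominator of $f_n$ is $b_1\cdots b_nq_n$, so the determinant formula for convergents reads
\[
f_{n+1}-f_n=\frac{(-1)^n}{b_{n+1}q_{n+1}q_n}=\frac{(-1)^n}{z\sum_{l\le n}q_l^2}.
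\]
Both subsequences are therefore monotone and bounded, and $z(f_+-f_-)=1/\Sigma(iz)$. Now use \eqref{sigma}.
\end{proof}

The scheme of Section \ref{constr} does recover the memory. Let $\mc K_{N,n}$ solve \eqref{volterra} with $C_{N,n}$ in place of $C$. Subtracting the two equations and applying Gronwall's inequality gives, under the conditions of Theorem \ref{scheme},
\[
\sup_{0\le t\le T}|\mc K(t)-\mc K_{N,n}(t)|\le D'_Te^{-N}.
\]
This holds at every temperature and requires no ansatz for the shape of the ISF.

\section{Conclusions}
We have found the growth of the Taylor coefficients of the ISF and of its memory kernel, up to structural constants in the $2n$-th root. The series diverge, the continued fraction diverges, and the coefficients are shared by correlation functions with different long-time behavior. Restricting the static averages in energy removes the ambiguity and gives a convergent reconstruction.

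These results concern the limit of infinite order. We have not estimated the order at which \eqref{growth} sets in, and low-order truncations may well be accurate. We also leave open whether $b_n/n^s$ converges, and how the true ISF behaves at long times.

\appendix
\section{Appendix}
\subsection{Bounds in complex time}\label{app_cauchy}
The substitution $r_j=\lambda u_j$, $p_j=\lambda^{d/2}w_j$, $\tau=\lambda^\theta t$ turns \eqref{eom} into
\begin{equation}\label{scaled}
u_j'=w_j-w_{j-1},\qquad w_j'=F_\lambda(u_{j+1})-F_\lambda(u_j),\qquad F_\lambda(u)=\lambda^{1-d}V'(\lambda u).
\end{equation}
On bounded complex sets $F_\lambda(u)=u^{d-1}+O(1/|\lambda|)$. For large $|\lambda|$, the vector field is thus bounded and Lipschitz on any fixed ball of the supremum norm, with constants independent of $N$, $\lambda$ and the lower-order terms of $V$.

Put $|\Gamma|_j=\max(|r_j|,|p_j|^{2/d})$. Picard iteration gives a structural $h_0>0$ and a constant $\lambda_0$ with the following property. If $\lambda\ge\lambda_0$ and $|\Gamma|_j\le\lambda$ on $J_N$, then
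\begin{equation}\label{picard}
\Phi^N_t\Gamma\ \text{ is holomorphic for }|t|\le h_0\lambda^{-\theta},\ \text{ with }|r_0(t)|\le2\lambda .
\end{equation}
By \eqref{local} and Cauchy's inequality,
\begin{equation}\label{pointwise}
|\mc L^lA(\Gamma)|\le De^{2|K|\lambda}\,l!\,(\lambda^\theta/h_0)^l
\qquad\text{if}\quad\lambda\ge\max\Bigl(\lambda_0,\max_{j\in J_l}|\Gamma|_j\Bigr).
\end{equation}
Take $\lambda$ equal to this maximum. Then $\la e^{\lambda^d/2d}\ra\le D(l+1)$. Also $\lambda^{2\theta l}\le(8\theta l)^{2l/\gamma}e^{\lambda^d/4d}$ and $e^{4|K|\lambda}\le De^{\lambda^d/4d}$. Squaring \eqref{pointwise} and averaging gives
\begin{equation}\label{upper}
M_l\le D\,(c\,l^s)^{2l}.
\end{equation}

\subsection{The infinite chain and the proof of Theorem \ref{scheme}}\label{app_conv}
Let $C_N(t)=\la\bar A\,(A\circ\Phi^N_t)\ra$. For finite $J$ we have $C_N=C$ for large $N$. For $J=\mathbb Z$ we compare $\Phi^N$ with $\Phi^{N+1}$ by the usual iteration \cite{lll}. Constants may now depend on $T$.

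On the event $H_{N+1}\le e_0N$, both flows keep $|\Gamma|_j\le\lambda_N\equiv DN^{1/d}$ on $J_N$ at all real times. Let $\delta_l(t)$ be the largest difference between their values of $r_j(t)$ for $|j|\le l$. For $|j|<N$ both satisfy
\[
\ddot r_j=V'(r_{j+1})-2V'(r_j)+V'(r_{j-1})
\]
with the same initial data. Hence $\delta_l(t)\le D\lambda_N^{2\theta}\int_0^t(t-t')\delta_{l+1}(t')\,\dd t'$ for $l<N$, and
\[
\sup_{|t|\le T}\delta_1(t)\le2\lambda_N\frac{(D\lambda_N^{2\theta}T^2)^{N-1}}{(2N-2)!}.
\]
Since $\lambda_N^{2\theta}=DN^{2/\gamma}$, this decreases faster than every exponential in $N$. So do the differences of $A$, $\dot A$ and $\ddot A$. By \eqref{chernoff}, stationarity and the Cauchy-Schwarz inequality, the complementary event contributes at most $2\|A\|_\infty M_l^{1/2}e^{-2N}$ to the $l$-th derivative of $C_N-C_{N+1}$, for $l\le2$. Thus $C_N$ converges with two derivatives on $[-T,T]$, with error $O(e^{-2N})$.

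Each $C_N$ is the Fourier transform of a probability measure $\nu_N$, which is even by time reversal. By L\'evy's theorem $\nu_N$ converges weakly to a measure $\nu$. By \eqref{local}, each moment of $\nu_N$ is eventually independent of $N$. All polynomials are therefore uniformly integrable, and \eqref{spec} follows.

Now let $G_N$ be defined like $C_N$, with the factor $\mathbf 1_{\{H_N\le e_0N\}}$ inserted. As above, $G_N-C_N=O(e^{-2N})$ with two derivatives. On this event we may apply \eqref{picard} at every real time, with $\lambda=\lambda_N\ge\lambda_0$. So $G_N$ is holomorphic and bounded by $De^N$ on the strip $|\im t|<h_N\equiv h_0\lambda_N^{-\theta}$. This fixes $D_0$.

The map $w=\tanh(\pi t/4h_N)$ takes the strip onto the unit disc. Hence $G_N=\sum\alpha_lw^l$ with $|\alpha_l|\le De^N$. For real $|t|\le T$ we have $|w|\le1-\varepsilon$, where $\varepsilon=e^{-\pi T/2h_N}$. The difference $G_N-C_{N,n}$ and its first two derivatives are bounded by
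\[
De^Nh_N^{-2}\sum_{l>n}l^2(1-\varepsilon)^{l-2}\le De^Nh_N^{-2}\varepsilon^{-3}e^{-\varepsilon n/2}.
\]
If $D_T$ is large enough, then $\varepsilon n\ge\exp(N^{1/\gamma})$ and this bound is $O(e^{-N})$. \qed

\subsection{The breather and its singularity}\label{app_breather}
Separable solutions of homogeneous lattices are well known \cite{flach}. We derive the properties that we use.

\begin{lemma}\label{profile}
There is a real sequence $\chi$, supported on the mobile particles, such that $\phi_j=\chi_j-\chi_{j-1}$ satisfies
\[
\chi_j=\phi_j^{d-1}-\phi_{j+1}^{d-1}\quad(j\text{ mobile}),\qquad\phi_0\ne0,\qquad|\chi_j|+|\phi_j|\le ce^{-|j|}.
\]
\end{lemma}

\begin{proof}
Maximize $\mc E(\chi)=\sum_{j\in J}\phi_j^d$ subject to $\|\chi\|_2=1$. At a maximizer the Lagrange multiplier is positive. Since $d>2$, rescaling $\chi$ then gives the stated equation.

For finite $J$ a maximizer exists, and we may replace $\chi_j$ by $(-1)^j|\chi_j|$. The equation becomes
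\[
|\chi_j|=(|\chi_j|+|\chi_{j-1}|)^{d-1}+(|\chi_j|+|\chi_{j+1}|)^{d-1}.
\]
If one mobile entry vanished, all entries would vanish. Hence $|\phi_0|=|\chi_0|+|\chi_{-1}|>0$.

For $J=\mathbb Z$ we have $\mc E(\chi)\le2^d\|\chi\|_\infty^{d-2}$ on the unit sphere. After translations, a maximizing sequence therefore has a nonzero weak limit, say of squared norm $\sigma$. The Brezis-Lieb lemma \cite{bl} gives $1\le\sigma^{d/2}+(1-\sigma)^{d/2}$. Thus $\sigma=1$ and the limit is a maximizer. Translate it so that $\phi_0\neq0$. The decay follows from $\chi_j\to0$ and $|\chi_j|\le2^d\max_{|i-j|\le1}|\chi_i|^{d-1}$.
\end{proof}

Let $g''=-g^{d-1}$ with $g(0)=1$ and $g'(0)=0$. Then
\begin{equation}\label{breather}
u_j=\phi_j\,g(\tau),\qquad w_j=\chi_j\,g'(\tau)
\end{equation}
solves \eqref{scaled} with $F_\infty(u)=u^{d-1}$. The function $g$ is periodic on the real axis. On the positive imaginary axis it increases and blows up at a finite point $\tau_*$, with
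\[
\frac{\tau_*-\tau}{i}=\sqrt{\frac d2}\int_g^\infty\frac{\dd\xi}{\sqrt{\xi^d-1}}=g^{-\theta}f(1/g).
\]
Here $f$ is holomorphic near $0$ and $f(0)\ne0$. So near $\tau_*$, $g$ is a meromorphic function of $(\tau-\tau_*)^{1/\theta}$ with a simple pole.

Let $\mc C$ be the path that runs from $0$ up the imaginary axis to a small circle centered at $\tau_*$, and then once around that circle. If the circle is small enough, then:
\begin{itemize}
\item for $d>4$, the value of $g'$ changes after the turn;
\item for $d=4$, $g$ is single-valued on the circle and $\oint g\,\dd\tau\neq0$.
\end{itemize}
Fix a structural $h\in(0,1)$ such that $g$ and $g'$ are holomorphic and bounded on the strip $|\im\tau|\le2h$. We require the same, by continuation, on the discs of radius $2h$ centered along $\mc C$.

\subsection{The breather in a thermal background}\label{app_thermal}
For a large integer $n$ set
\[
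N=n^2,\qquad Y=(\log n)^{1/4},\qquad\Lambda=Y^2,\qquad
S=\{y\in\mathbb C:\ |\arg y|\le\pi/15,\ Y^{-2}\le|y|\le Y^2\}.
\]
For $y\in S$ put $\lambda=n^{1/d}y^{1/\theta}$, so that $\lambda^\theta=n^{1/\gamma}y$ and $\lambda^d=ny^\gamma$. The set of backgrounds
\[
\mc G=\{\Gamma:\ |\Gamma|_j\le\log(n+|j|)\text{ for all }j\in J\}
\]
has $\mu(\mc G)\ge1/2$ for large $n$, because $\mu(|\Gamma|_j>\xi)\le De^{-\xi^d/2d}$.

Given $\Gamma\in\mc G$, add $\lambda\phi_j$ to $r_j$ for each $j\in J_N$, and evolve with $\Phi^N$ for the time $\tau/\lambda^\theta$. Call the result $\Gamma_{y,\tau}$, and put
\[
Z(y,\tau)=A(\Gamma_{y,\tau})=\sum_{l\ge0}z_l(y)\,\tau^l .
\]
For complex $y$ and $\tau$ these are defined by continuing the solution of \eqref{scaled}.

The scaled initial data differ from those of \eqref{breather} by $O(n^{-1/2d})$ in the supremum norm. The breather solves the scaled equations on $J_N$ up to an error $O(1/|\lambda|+e^{-N})=O(n^{-1/2d})$. Along paths of length at most $\Lambda+c$, Gronwall's inequality amplifies these errors by at most $e^{c\Lambda}=n^{o(1)}$. Uniformly in $\Gamma\in\mc G$ and $y\in S$, the scaled solution therefore exists and stays within $o(1)$ of \eqref{breather} on
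\[
\{|\re\tau|\le\Lambda+1,\ |\im\tau|\le h\}\quad\text{and on the discs of radius $h$ along }\mc C .
\]
On these sets it is holomorphic in $(y,\tau)$, and
\begin{equation}\label{Zbound}
|Z(y,\tau)|\le De^{c|K\lambda|}=e^{o(n)},\qquad|z_l(y)|\le e^{o(n)}h^{-l}.
\end{equation}

The singularity of $g$ forces one high derivative to be large.

\begin{lemma}\label{deriv}
There is a structural $B_0\ge1$ such that, for large $n$ and every $\Gamma\in\mc G$, some integer $k\in[n,B_0n]$ satisfies $|z_k(1)|\ge e^{-B_0n}$.
\end{lemma}

\begin{proof}
Take $y=1$. Let $E(\tau)=e^{iK\lambda u_0(\tau)}$, which is a fixed affine function of $Z$, and let $Q$ be its Taylor polynomial of degree $n-1$. Suppose that no such $k$ exists. By \eqref{Zbound},
\[
|E-Q|\le e^{o(n)}2^{-B_0n}\qquad(|\tau|\le h/2).
\]
On the discs of radius $h$ along $\mc C$ we have $|E-Q|\le e^{cn}$, with $c$ independent of $B_0$. Apply the three-circles theorem with radii $h/2$, $3h/4$ and $h$, at successive centers along $\mc C$ at most $h/4$ apart. This gives $|E-Q|\le e^{(c-c'B_0)n}$ on the discs of radius $h/2$ along $\mc C$, with structural $c,c'>0$.

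Choose $B_0$ so that this bound is at most $e^{-n}$. Since $|E|\ge e^{-o(n)}$, the polynomial $Q$ has no zero on $\mc C$, and Cauchy's inequality gives
\[
\frac{Q'}{iK\lambda Q}=u_0'+o(1)=\phi_0\,g'+o(1)\qquad\text{along }\mc C .
\]
For $d>4$ this is impossible, because the left side is single-valued.

For $d=4$ we have $\oint g'\dd\tau=0$, so $Q$ has $o(\lambda)$ zeros inside the circle. The sum of these zeros is then $o(\lambda)$ as well. But that sum equals
\[
\frac1{2\pi i}\oint\tau\,\frac{Q'}Q\,\dd\tau=-\frac{K\lambda}{2\pi}\Bigl(\phi_0\oint g\,\dd\tau+o(1)\Bigr),
\]
which is a contradiction.
\end{proof}

\subsection{A lower bound for holomorphic functions}
We record a standard consequence of Harnack's inequality.

\begin{lemma}\label{jensen}
Let $U$ be a bounded simply connected domain, and let $U_0\subset U$ be a compact set containing $[1,2]$. Suppose that $f$ is holomorphic on $U$, with $|f|\le e^\ell$ and $\max_{U_0}|f|\ge e^{-\ell}$. Then
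\[
\int_1^2\log^+\frac1{|f(\zeta)|}\,\dd\zeta\le c(U,U_0)\,\ell .
\]
\end{lemma}

\begin{proof}
Map $U$ conformally onto the unit disc, so that $U_0$ lies in $|w|\le R_1$, and fix $R_1<R_2<1$. Divide $f$ by the Blaschke factors of its zeros in $|w|\le R_2$. The quotient $f_1$ is still bounded by $e^\ell$. On $|w|\le R_1$ each factor has modulus at most $(R_1+R_2)/(1+R_1R_2)<1$, so there are $O(\ell)$ factors. The function $\ell-\log|f_1|$ is nonnegative and harmonic in $|w|<R_2$, and it is at most $2\ell$ at some point of $|w|\le R_1$. By Harnack's inequality it is $O(\ell)$ on $|w|\le R_1$. Finally, the logarithm of the modulus of each factor has a uniformly bounded integral over $[1,2]$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{app_prop}
Fix $a$ and let $[P]_a\le1$. We call a quantity \emph{negligible} if it is $O(e^{-Ln})$ for every $L$, uniformly in $P$, in $\Gamma\in\mc G$, and in $\zeta$ within any fixed compact subset of $\mathbb R\setminus\{0\}$. With $k$ from Lemma \ref{deriv}, define
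\[
\Psi(y)=e^{-n(y^5+1/y)}\,\overline{z_k(\bar y)} .
\]
This function is holomorphic on $S$. By \eqref{Zbound} and $\cos(\pi/3)=1/2$,
\begin{equation}\label{Psi}
|\Psi(y)|\le\exp\Bigl(cn-\frac n2\bigl(|y|^5+|y|^{-1}\bigr)\Bigr).
\end{equation}
For a polynomial $Q$ and real $\zeta$, put $Z_Q=Q(-i\lambda^\theta\partial_\tau)Z$ and
\[
\mc T_Q(\zeta)=\int_{1/Y}^Y\frac{\dd y}y\,\Psi(y)\int_{-\Lambda}^\Lambda\dd\tau\;e^{-in\zeta\tau/y}\,Z_Q(y,\tau).
\]
The exponential equals $e^{-ixt}$ with $x=n^s\zeta$ and $t=\tau/\lambda^\theta$. So $\mc T_Q$ is a Fourier transform over a finite time window, averaged over the breather amplitude. For $Q=1$ we have $|\mc T_1|\le e^{cn}$. The average suppresses the contributions from the ends of the window, as follows.

\begin{lemma}\label{dephase}
Let $F$ be holomorphic on $S$, with $|F(y)|\le e^{Dn(1+|y|^4)}$ for a fixed $D$. Let $|\re\tau|=\Lambda$, $|\im\tau|\le h$ and $\zeta\im\tau\le0$. Then
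\[
\int_{1/Y}^Y\Psi(y)F(y)\,e^{-in\zeta\tau/y}\,\frac{\dd y}y
\]
is negligible, uniformly in $F$ and $\tau$.
\end{lemma}

\begin{proof}
Deform the segment into two arcs $|y|=Y^{\pm1}$ and a piece of the ray $\arg y=\frac\pi{15}\operatorname{sgn}\re(\zeta\tau)$. On the new contour $\im(\zeta\tau/y)\le0$, so the exponential has modulus at most $1$. On the arcs, \eqref{Psi} gives $|\Psi F|\le e^{-nY/3}$ for large $n$. On the ray, $|\Psi F|\le e^{D'n}$, and the exponential has modulus at most $\exp\bigl(-n|\zeta|(\Lambda/Y)\sin\frac\pi{15}\bigr)$. The claim follows because $\Lambda/Y=Y\to\infty$.
\end{proof}

\paragraph{Step 1: the polynomial acts by multiplication.}
Let $P^\flat=\sum_{l\le N}P_lz^l$, and let $x=n^s\zeta$ with $1\le|\zeta|\le2$. By \eqref{coef} and $N=n^2$, the difference $P(x)-P^\flat(x)$ is negligible. Write $P^\flat(z)-P^\flat(x)=(z-x)W(z)$. Integrating in $\tau$ gives
\[
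\mc T_{P^\flat}(\zeta)-P^\flat(x)\,\mc T_1(\zeta)=-i\int_{1/Y}^Y\frac{\dd y}y\,\Psi(y)\,\lambda^\theta\Bigl[e^{-in\zeta\tau/y}Z_W(y,\tau)\Bigr]_{\tau=-\Lambda}^{\tau=\Lambda}.
\]
By \eqref{coef}, the coefficients of $W$ satisfy
\[
\sum_l|W_l|R^l\le\sum_l|P_l|(R+|x|)^l\le2e^{2aR^\varrho+4an}.
\]
Use Cauchy's inequality on the discs of radius $h$ about $\pm\Lambda$, and write $l!=\int_0^\infty\xi^le^{-\xi}\dd\xi$. Then
\[
|Z_W(y,\pm\Lambda)|\le e^{4an+o(n)}\int_0^\infty\exp\Bigl(-\xi+2a\bigl(\xi|\lambda|^\theta/h\bigr)^\varrho\Bigr)\dd\xi\le e^{D(n+|\lambda|^d)} .
\]
The last step is Young's inequality, with $\theta\varrho/(1-\varrho)=d$. Since $|\lambda|^d\le n(1+|y|^4)$, Lemma \ref{dephase} applies. Hence
\begin{equation}\label{step1}
\mc T_{P^\flat}(\zeta)-P(n^s\zeta)\,\mc T_1(\zeta)\quad\text{is negligible for }1\le|\zeta|\le2 .
\end{equation}

\paragraph{Step 2: choice of the background.}
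Let $y\in[1/Y,Y]$ and $\tau\in[-\Lambda,\Lambda]$ be real. By \eqref{local}, $Z_{P^\flat}(y,\tau)=(P^\flat(\mc L)A)(\Gamma_{y,\tau})$. For $l>N$ and large $n$, Appendix \ref{app_thermal} gives
\[
\max_{j\in J_l}|\Gamma_{y,\tau}|_j\le\max\bigl(c\lambda,\log(n+l)\bigr)\le l^{2/(3d)} .
\]
By \eqref{coef} and \eqref{pointwise}, $|P_l\,\mc L^lA(\Gamma_{y,\tau})|\le(Dl^{-1/(3\gamma)})^l$. The sum over $l>N$ is negligible. We may thus replace $Z_{P^\flat}$ by $(P(\mc L)A)(\Gamma_{y,\tau})$, whatever the degree of $P$.

On $\mc G$, the energy needed to insert the breather satisfies
\[
\sum_{j\in J_N}\bigl(V(r_j+\lambda\phi_j)-V(r_j)\bigr)\le c\lambda^d\sum_j|\phi_j|\le cny^\gamma .
\]
A change of variables and the invariance of $\mu$ under $\Phi^N$ therefore give
\[
\int_{\mc G}\bigl|(P(\pm\mc L)A)(\Gamma_{y,\tau})\bigr|\,\mu(\dd\Gamma)\le e^{cny^\gamma}\|P\|_\nu .
\]
Add the two signs, multiply by the right side of \eqref{Psi}, and integrate with respect to $\dd\tau\,\dd y/y$. Since $\gamma<5$ and $\mu(\mc G)\ge1/2$, there is one $\Gamma\in\mc G$ for which the resulting integral is at most $e^{cn}\|P\|_\nu$. Fix this $\Gamma$. Applying \eqref{step1} to $P(z)$ and to $P(-z)$, we obtain for both signs
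\begin{equation}\label{step2}
|P(n^s\zeta)|\,|\mc T_1(\pm\zeta)|\le e^{cn}\|P\|_\nu+\text{negligible}\qquad(1\le\zeta\le2).
\end{equation}

\paragraph{Step 3: a lower bound for $\mc T_1$ at one point.}
We have $|z_k(1)|\ge e^{-B_0n}$, and $|z_k'(y)|\le e^{cn}$ near $y=1$ by Cauchy's inequality. So $|z_k|\ge e^{-B_0n}/2$ on an interval $[1,1+e^{-cn}]$, and
\begin{equation}\label{I}
I\equiv\int_{1/Y}^Y\Psi(y)\,y^kz_k(y)\,\dd y=\int_{1/Y}^Ye^{-n(y^5+1/y)}y^k|z_k(y)|^2\dd y\ge e^{-cn}.
\end{equation}
We now express $I$ through $\mc T_1$. For real $B$ and $\tau\ne0$, repeated integration by parts gives
\begin{align}
\Bigl(\frac y\tau\Bigr)^{k+1}&=\frac{(in)^{k+1}}{k!}\int_0^B\zeta^ke^{-in\zeta\tau/y}\,\dd\zeta+\Theta_B(y,\tau),\label{split}\\
\Theta_B(y,\tau)&=e^{-inB\tau/y}\sum_{l=0}^k\frac{(inB)^l}{l!}\Bigl(\frac y\tau\Bigr)^{k+1-l}.\nonumber
\end{align}
Write $2\pi i\,y^{k+1}z_k(y)=\oint Z(y,\tau)(y/\tau)^{k+1}\dd\tau$, integrating around the rectangle with corners $\pm\Lambda\pm ih$. Let $B\ge2$. Use \eqref{split} with $B$ on the lower half of the contour and with $-B$ on the upper half. The first term in \eqref{split} is entire in $\tau$, so its contribution can be moved to the real segment. Integrating against $\Psi(y)\,\dd y/y$ yields
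\begin{equation}\label{inversion}
2\pi iI=\frac{(in)^{k+1}}{k!}\int_{-B}^B\zeta^k\,\mc T_1(\zeta)\,\dd\zeta+\mc R,
\end{equation}
where $\mc R$ collects the terms containing $\Theta_{\pm B}$.

For fixed $B$, the vertical sides contribute negligibly to $\mc R$. This follows from Lemma \ref{dephase}, because the sum in $\Theta_{\pm B}$ is at most $e^{nB}\max(1,|y|)^{k+1}$ there. On the horizontal sides,
\[
|\Theta_{\pm B}|\le\frac1{k!}\int_{nB}^\infty\xi^ke^{-\xi h/y}\dd\xi\le(2y/h)^{k+1}e^{-nBh/2y}.
\]
We have $(2y/h)^{k+1}e^{-ny^5/4}\le e^{cn}$ and $y^5/4+Bh/2y\ge c'B^{5/6}$. By \eqref{Psi}, these sides contribute at most $\exp(cn-c'B^{5/6}n)$. Since $k\ge n$ and $n^k/k!\le e^n$, the range $|\zeta|<1/B$ contributes at most $e^{cn}B^{-n}$ to \eqref{inversion}.

In these two bounds and in \eqref{I}, the constants do not depend on $B$. We can therefore fix a structural $B$ for which all these contributions together are smaller than $I$, once $n$ is large. As $|\zeta|^k\le B^{B_0n}$ on the remaining range, there is a sign $\epsilon$ with
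\begin{equation}\label{step3}
\max_{1/B\le\zeta\le B}|\mc T_1(\epsilon\zeta)|\ge e^{-cn}.
\end{equation}

\paragraph{Step 4: from one point to the whole interval.}
On the domain $U=\{|\arg\zeta|<\pi/15,\ 1/(2B)<|\zeta|<2B\}$ define
\[
\mc T^*(\zeta)=\int_{1/Y}^Y\frac{\dd y}y\,\Psi(\zeta y)\int_{-\Lambda}^\Lambda\dd\tau\;e^{-i\epsilon n\tau/y}\,Z(\zeta y,\tau).
\]
For $Y\ge2B$ this function is holomorphic, and $|\mc T^*|\le e^{cn}$ by \eqref{Zbound} and \eqref{Psi}. For real $\zeta$ it equals $\mc T_1(\epsilon\zeta)$ with the range of $y$ changed to $[\zeta/Y,\zeta Y]$. By \eqref{Psi} that change is negligible. So \eqref{step3} and Lemma \ref{jensen} give
\[
\int_1^2\log^+\frac1{|\mc T^*(\zeta)|}\,\dd\zeta\le cn .
\]
Since $|P(n^s\zeta)|\le e^{2an}$, we may also replace $\mc T_1(\epsilon\zeta)$ by $\mc T^*(\zeta)$ in \eqref{step2}. For any $L$ and all large $n$, this gives
\[
\frac{|P(n^s\zeta)|}{e^{cn}\|P\|_\nu+e^{-Ln}}\le\frac1{|\mc T^*(\zeta)|}\qquad(1\le\zeta\le2).
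\]
The last two displays prove \eqref{keyeq}. The parameter $a$ entered only through negligible terms, so $c_1$ is structural. \qed

\end{document}
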